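\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{Optimal Weighted Generators for Combinatorial and Fourier Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Desai and Srinivasan constructed $\eps$-hitting sets of size $\poly(mn/\eps)$ for combinatorial shapes on $[m]^n$. We construct a weighted pseudorandom generator of the same size, that is, of optimal seed length $O(\log(mn/\eps))$. It estimates the acceptance probability of a test, where a hitting set only finds an accepted point. It also works for the larger class of Fourier shapes. As a consequence we obtain polynomial-size hitting sets for the tests $\sum_i\alpha_i\one_{A_i}(x_i)=S$ with arbitrary real $\alpha_i$, which those authors left open.

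The same tools give an ordinary pseudorandom generator for combinatorial shapes and Fourier shapes with seed length $O(\log(mn)+\log(1/\eps)\log\log(1/\eps))$. This improves the bound $O(\log(mn/\eps)(\log\log(mn/\eps))^2)$ of Gopalan, Kane and Meka.
\end{abstract}

\section{Introduction}

Derandomization asks when a random choice can be replaced by a search through a short explicit list. Given a class of tests, there are three standard demands one can make of the list. A \emph{hitting set} contains an accepted point for every test that accepts with probability at least $\eps$. A \emph{pseudorandom generator} (PRG) gives a list on which the average of every test is correct to within $\eps$. Between the two lies the \emph{weighted} PRG (WPRG) of Braverman, Cohen and Garg \cite{BCG}. Here the points carry fixed coefficients, possibly negative, and the resulting linear combination must be correct to within $\eps$.

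These notions have been studied most closely for tests computable in small space. For read-once branching programs, Nisan's seed length $O(\log^2n)$ \cite{Nisan} remains the best known for PRGs even at width four. A proof of $\mathrm{L}=\mathrm{BPL}$ was recently announced \cite{OpenAI}, but it does not proceed through a PRG; see \cite{CDG}. It is therefore still natural to look for subclasses that admit optimal constructions.

One such subclass is that of \emph{combinatorial shapes} \cite{GMRZ}: tests on $x\in[m]^n$ that depend only on how many of the events $x_i\in A_i$ occur. Bhaskara, Desai and Srinivasan \cite{BDS} gave hitting sets of size $\poly(mn/\eps)$ for this class. Their result has two limitations. It gives no estimate of the acceptance probability. It also relies on the count changing by at most one when a coordinate changes, and so does not cover weighted counts. Gopalan, Kane and Meka \cite{GKM} removed both limitations at the price of superpolynomial size. They did so by fooling \emph{Fourier shapes}, the products $\prod_if_i(x_i)$ of complex functions bounded by one.

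\paragraph{Our results.} We remove both limitations while keeping the size polynomial.

\begin{theorem}[Main Result]\label{thm:main}
For all $m,n,\eps$ there is an explicit $\eps$-WPRG for Fourier shapes on $[m]^n$ with seed length $O(\log(mn/\eps))$. Its coefficients have absolute value at most $\poly(mn/\eps)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Each of the following classes of tests on $[m]^n$ has an explicit $\eps$-WPRG with seed length $O(\log(mn/\eps))$, and hence an explicit $\eps$-hitting set of size $\poly(mn/\eps)$:
\begin{enumerate}
\item combinatorial shapes;
\item equations $\sum_ig_i(x_i)=S$, where the $g_i$ take values in an arbitrary abelian group;
\item Boolean functions of a fixed number of generalized halfspaces $\sum_ig_i(x_i)\ge\theta$, where the $g_i$ are real valued.
\end{enumerate}
\end{corollary}

The first item strengthens the main theorem of \cite{BDS}, and its seed length is optimal up to a constant factor already for hitting sets. The second, with $g_i=\alpha_i\one_{A_i}$, answers the question on weighted shapes in the last section of that paper. One list works for all groups, so it also handles systems of any number of equations.

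We do not obtain an optimal ordinary PRG, but we do shorten the seed.

\begin{theorem}\label{thm:prg}
Fourier shapes and combinatorial shapes on $[m]^n$ have explicit $\eps$-PRGs with seed length
\[O\big(\log(mn)+\log(1/\eps)\log\log(1/\eps)\big).\]
\end{theorem}

For the other two classes in Corollary~\ref{cor:main}, this gives PRGs with seed length $O(\log(mn/\eps)\log\log(mn/\eps))$.

\paragraph{Related work.} Polynomial-size hitting sets were known for rectangles \cite{LLSZ} and for a single halfspace \cite{RS}. The known PRGs for combinatorial shapes have seed lengths $O(\log(mn)+\log^2(1/\eps))$ \cite{GMRZ}, $O(\log m+\log^{3/2}(n/\eps))$ \cite{De}, and $O(\log(mn/\eps)(\log\log(mn/\eps))^2)$ \cite{GKM}. Theorem~\ref{thm:prg} is at least as good as each of these for all parameters, and better than all three when $m,1/\eps=n^{\Theta(1)}$. To our knowledge, the last bound was also the best for WPRGs in that range, and for hitting sets for equations. For rectangles alone, a single $\log\log$ factor was already known \cite{GMRTV,GY}.

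The closest work is \cite{GKM}. From it we take the division into high and low variance, subsampling in the high variance case, the effect of limited independence (our Lemma~\ref{lem:ind} is a variant of its main technical lemma), and the alternation of dimension and alphabet reductions. The alphabet reduction goes back to \cite{GMRTV,GY}.

We also draw on error reduction for WPRGs \cite{AKM,CDRST,PV,Hoza}, in particular its dyadic forms \cite{CHLTW,CL} and the weighted reductions of Cheng and Wu \cite{CW}. Their theorem on permutation branching programs already gives optimal seed length when $n\le2^{O(\sqrt{\log(1/\eps)})}$. Our contribution to Theorem~\ref{thm:main} is an expansion over a hashed tree that reduces every dimension to this range in a single step.

\section{Notation and Preliminaries}

Throughout, $m,n\ge2$, $0<\eps\le1/4$, and logarithms are to base two. We say $k$ is \emph{large} if it exceeds a suitable absolute constant.

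\begin{definition}[Shapes]
An \emph{$(m,n)$-combinatorial shape} is a Boolean function of $\sum_i\one_{A_i}(x_i)$, where $A_1,\dots,A_n\subseteq[m]$. An \emph{$(m,n)$-Fourier shape} is a function $f(x)=\prod_{i=1}^nf_i(x_i)$ with $f_i:[m]\to\mathbb{C}$ and $|f_i|\le1$. It is \emph{unimodular} if $|f_i|=1$ everywhere.
\end{definition}

\begin{definition}[Generators]
An \emph{$\eps$-WPRG} with seed length $s$ for a class of functions on $[m]^n$ is a pair $G:\{0,1\}^s\to[m]^n$, $\rho:\{0,1\}^s\to\mathbb{Q}$ such that every $f$ in the class satisfies
\[\big|\E_z[\rho(z)f(G(z))]-\E_x[f(x)]\big|\le\eps\]
for uniform $z$ and $x$. It is an \emph{$\eps$-PRG} if $\rho\equiv1$.
\end{definition}

After rescaling, a WPRG is a list of at most $2^s$ points with coefficients. We call it \emph{explicit} if the list can be computed in time $\poly(2^s,n)$. For PRGs we require more: each output coordinate must be computable in time polynomial in the seed length. If a Boolean test has mean at least $\eps$, an $\eps/2$-WPRG must contain a point that the test accepts.

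\paragraph{Notation.} For a Fourier shape $f$, put $\mu_i=\E f_i$ and $w_i=1-|\mu_i|$. For $S\subseteq[n]$, put
\[f_S=\prod_{i\in S}f_i,\qquad P(S)=\prod_{i\in S}\mu_i,\qquad W(S)=\sum_{i\in S}w_i,\qquad e_q(S)=\sum_{I\subseteq S,\,|I|=q}\ \prod_{i\in I}w_i .\]
The \emph{weight} of $f$ is $W=W([n])$. Note that $|P(S)|\le e^{-W(S)}$. When $m=2^a$ we identify $[m]$ with $\mathbb{F}_2^a$. A shift $x\mapsto f(x+y)$ then has the same $\mu_i$ and $w_i$ as $f$.

We use two elementary inequalities. If $p_j$ and $p_j+\Delta_j$ lie in the unit disc, then
\begin{equation}\label{eq:bon}
\Big|\prod_j(p_j+\Delta_j)-\sum_{|I|<r}\prod_{j\in I}\Delta_j\prod_{j\notin I}p_j\Big|\le\sum_{|I|=r}\prod_{j\in I}|\Delta_j|.
\end{equation}
To see this, group the omitted sets by their $r$ smallest elements. Next, let $W_j(S)$ be the weight left in $S$ after deleting its $j$ heaviest elements. Choosing $q$ distinct elements one at a time shows
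\begin{equation}\label{eq:sym}
q!\,e_q(S)\ge W_0(S)W_1(S)\cdots W_{q-1}(S).
\end{equation}
In particular, $W(S)\ge q$ implies $e_q(S)\ge1$.

A distribution on $[m]^n$ is \emph{$d$-wise uniform} if any $d$ coordinates are independent and uniform. For $m$ a power of two, polynomial evaluation gives such a distribution with seed length $O(d\log(mn))$. The next two lemmas are proved in Section~\ref{sec:bucket}.

\begin{lemma}[Limited independence]\label{lem:ind}
If $f$ is unimodular and $y$ is $9q$-wise uniform, then for all $S$,
\[|\E f_S(y)-P(S)|\le(200q)^{5q}e_q(S).\]
\end{lemma}

\begin{lemma}[Bucket generator]\label{lem:bucket}
There are absolute constants $\kappa,\gamma>0$ such that, for $m$ a power of two, there is an explicit $\cB:\{0,1\}^{O(\log(mn))}\to[m]^n$ with the following property. For every unimodular $f$ and every $S$, the number $Q(S)=\E_zf_S(\cB(z))$ satisfies
\[\text{\rm(a)}\ \ |Q(S)-P(S)|\le\kappa e_2(S),\qquad\quad\text{\rm(b)}\ \ |Q(S)|\le\exp\Big(-\frac{\gamma\min\{1,W(S)\}}{\log(2n)}\Big).\]
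\end{lemma}

\paragraph{Expanders.} A regular undirected graph is a \emph{$\lambda$-expander} if its walk matrix $A$ satisfies $\|A-J\|\le\lambda$, where $J$ is the averaging operator. For all $s$ and $\lambda\le1/2$ there is a $\lambda$-expander on $\{0,1\}^s$ whose degree is a power of two bounded by $\lambda^{-O(1)}$, with neighbours computable in time $\poly(s,\log(1/\lambda))$; see \cite{HLW}.

The generator of \cite{INW} is defined by $G_0(z)=z$ and $G_{j+1}(z,e)=(G_j(z),G_j(z'))$, where $z'$ is the $e$th neighbour of $z$ in a $\lambda$-expander. The expander mixing lemma gives the following.

\begin{fact}\label{fact:inw}
Let $f$ be a $(2^s,2^L)$-Fourier shape, and view its coordinates as the leaves of a complete binary tree. For a node $v$ of height $j$, let $Q_v$ be the mean under $G_j$ of the product of the factors below $v$. Then $Q_v$ is exact at leaves, and $|Q_{v0}Q_{v1}-Q_v|\le\lambda$ at internal nodes. Hence $G_L$ is a $2^L\lambda$-PRG with seed length $s+O(L\log(1/\lambda))$.
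\end{fact}

The next bound on seed length also follows from \cite{CW}, by rounding the factors to roots of unity. The appendix gives a short direct proof, which bounds the coefficients as well.

\begin{lemma}[Short products]\label{lem:short}
There is an explicit $\eps$-WPRG for $(2^s,t)$-Fourier shapes with seed length $O(M)$ and coefficients bounded by $2^{O(M)}$, where $M=s+\log^2t+\log(1/\eps)$.
\end{lemma}

\paragraph{Hashing.} A random $h:[n]\to\{0,1\}^D$ is \emph{$\beta$-biased} if every nonempty parity of its $nD$ bits, written as a sign, has mean at most $\beta$ in absolute value. Such an $h$ has an explicit construction with seed length $O(\log(nD/\beta))$ \cite{NN,AGHP}. A function of these bits with Fourier $\ell_1$ norm $L$ has mean within $\beta L$ of its mean for uniform $h$. Conjunctions have norm one.

For a string $v$ of length at most $D$, let $S_v$ be the set of $i$ such that $h(i)$ begins with $v$. If none of $v_1,\dots,v_r$ is a prefix of another, then
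\begin{equation}\label{eq:mom}
\E_h\prod_{j=1}^re_q(S_{v_j})\le W^{qr}\big(2^{-q\sum_j|v_j|}+\beta\big).
\end{equation}
Indeed, the $S_{v_j}$ are disjoint, so only monomials in $qr$ distinct indices occur. Each occurs when $q\sum_j|v_j|$ bits take prescribed values. In the same way, if $S_I=\bigcup_{b\in I}S_b$ for a set $I$ of at most $r$ strings of length $\ell$, then
\begin{equation}\label{eq:union}
\E_he_q(S_I)\le(rW)^q\big(2^{-q\ell}+\beta\big).
\end{equation}

\begin{lemma}[Spreading]\label{lem:spread}
Let $k$ be large, $40\log k\le\ell\le k$, $\beta\le2^{-7k}$ and $W\ge k^4$. Except with probability $2^{-4k}$,
\[\sum_{|b|=\ell}\min\{1,W(S_b)\}\ge k^3.\]
\end{lemma}
\begin{proof}
Let $t=2^\ell$ and $d=\lceil6k/\ell\rceil$, so $6k\le d\ell\le7k$ and $d\le k$. Choose $U\subseteq[n]$ with $k^4\le W(U)\le k^4+1\le t^{1/8}$. By \eqref{eq:sym}, and \eqref{eq:mom} applied to $U$, the probability that some $W(S_b\cap U)$ is at least $d$ is at most
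\[\sum_b\E e_d(S_b\cap U)\le t\cdot t^{d/8}\cdot2t^{-d}\le2^{-4k}.\]
Otherwise $\min\{1,W(S_b)\}\ge W(S_b\cap U)/d$ for all $b$, and the sum is at least $k^4/d$.
\end{proof}

\section{Outline of the Construction}

We begin with two simplifications.

\begin{lemma}\label{lem:wlog}
In Theorems~\ref{thm:main} and~\ref{thm:prg} we may assume that $m$ is a power of two. In bounding the error of a fixed list on Fourier shapes, we may assume that the shape is unimodular.
\end{lemma}
\begin{proof}
Take a power of two $m'\in[4mn/\eps,8mn/\eps]$ and reduce each coordinate of $[m']^n$ modulo $m$. Shapes pull back to shapes, and their means change by at most $2nm/m'\le\eps/2$. For the second statement, the error is an affine function of each value $f_i(a)$. Its modulus is therefore maximized with all values on the unit circle.
\end{proof}

Next we reduce our tests to Fourier shapes, following \cite{GKM}. Let $\|F\|$ be the infimum of $\sum_j|c_j|$ over expressions $F=\sum_jc_jf^{(j)}$ in which each $f^{(j)}$ is a Fourier shape. This norm is submultiplicative. A generator with error $\eta$ on Fourier shapes has error at most $\eta\|F\|$ on $F$. Thus Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and the next lemma.

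\begin{lemma}\label{lem:norm}
Equations over abelian groups have norm at most $1$. Combinatorial shapes have norm at most $n+1$. Boolean functions of $c$ generalized halfspaces have norm $(mn)^{O(c)}$.
\end{lemma}
\begin{proof}
For an equation we may assume that the group is finitely generated. The expression $\sum_ig_i(x_i)-S$ takes finitely many values. Reducing the free part modulo a large integer keeps the nonzero ones nonzero, so we may assume that the group is finite. The indicator is then the average of $\chi(-S)\prod_i\chi(g_i(x_i))$ over all characters $\chi$. A combinatorial shape is a sum of at most $n+1$ such indicators.

A generalized halfspace is a threshold function of the $mn$ bits $\one[x_i=a]$. By \cite{MTT}, it can be written with integer coefficients of size $2^{O(mn\log(mn))}$. It therefore tests whether a sum lies in an interval of $\mathbb{Z}_M$, with $\log M=O(mn\log(mn))$. An interval has Fourier $\ell_1$ norm $O(\log M)$. Finally, a Boolean function of $c$ halfspaces is a sum of at most $2^c$ products of $c$ halfspaces or their complements.
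\end{proof}

\paragraph{Overview of the Constructions.} Both constructions hash the coordinates into buckets and run $\cB$ on each bucket. If $f$ has high weight, its mean is negligible, and Lemma~\ref{lem:bucket}(b) makes our estimate negligible too. If $f$ has low weight, each bucket contributes an error quadratic in its weight. That error is much larger than $\eps$, and the two constructions cancel it in different ways.

In Section~\ref{sec:wprg} we correct a bucket by splitting it in two and adding the difference between the new and old estimates. At depth $j$ there are $2^j$ possible corrections, each of expected size about $4^{-j}$. Products of corrections of total depth more than $k$ can therefore be discarded, and only $2^{O(k)}$ products remain.

In Section~\ref{sec:prg} we instead add one random shift, with limited independence, to the whole output. The bucket errors then behave like independent variables of mean zero. Each bucket still needs only $O(\log(mn))$ bits, whatever the target error. In \cite{GKM} the alphabet grows to $\poly(n/\eps)$ after each dimension reduction, and avoiding this growth is the source of our saving.

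\section{Weighted Generators for Fourier Shapes}\label{sec:wprg}

By Lemma~\ref{lem:wlog}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:wprg}
Let $k$ be large, let $m$ be a power of two, and let $m,n\le2^k$. There is an explicit $2^{2-k/2}$-WPRG for $(m,n)$-Fourier shapes with seed length $O(k)$ and coefficients bounded by $2^{O(k)}$.
\end{theorem}

\subsection{Expanding a product over a forest}

Consider a finite ordered forest in which each internal node $v$ has two children $v0,v1$. Each node carries numbers $P_v,Q_v$ in the unit disc, with $P_v=P_{v0}P_{v1}$ at internal nodes. Define
\[\delta_v=Q_{v0}Q_{v1}-Q_v\ \text{ at internal nodes},\qquad\delta_v=P_v-Q_v\ \text{ at leaves}.\]
An \emph{antichain} $\sigma=(v_1,\dots,v_r)$ is a possibly empty set of pairwise incomparable nodes, listed from left to right. Let $R(\sigma)$ consist of the highest nodes that are incomparable with all the $v_j$, and put
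\[T(\sigma)=\prod_{j=1}^r\delta_{v_j}\prod_{u\in R(\sigma)}Q_u.\]
Give each node a positive cost $c(v)$, and let $c(\sigma)=\sum_jc(v_j)$. Given a budget $K\ge0$, call $\sigma$ \emph{critical} if $c(\sigma)>K\ge c(v_1,\dots,v_{r-1})$.

\begin{lemma}\label{lem:forest}
\[\Big|\prod_{u\text{ a root}}P_u-\sum_{c(\sigma)\le K}T(\sigma)\Big|\le\sum_{\sigma\text{ critical}}\ \prod_{v\in\sigma}|\delta_v|.\]
\end{lemma}
\begin{proof}
We first show by induction that for a single tree with root $u$, the sum of all $T(\sigma)$ is $P_u$. At a leaf the sum is $Q_u+\delta_u$. At an internal node, the antichains $\emptyset$ and $(u)$ together contribute $Q_{u0}Q_{u1}$. The others correspond to pairs of antichains in the two subtrees, not both empty. So the total is the product of the totals for the subtrees, which is $P_{u0}P_{u1}$. For a forest, the total is the product of $P_u$ over the roots.

Every antichain of cost more than $K$ has exactly one critical prefix $\sigma=(v_1,\dots,v_r)$. The antichains with this prefix are obtained by freely choosing an antichain in the subtree of each $u\in R(\sigma)$ that lies to the right of $v_r$. By the first paragraph, their terms sum to
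\[\prod_j\delta_{v_j}\prod_{u\in R(\sigma)\text{ left of }v_r}Q_u\prod_{u\in R(\sigma)\text{ right of }v_r}P_u .\]
This has modulus at most $\prod_j|\delta_{v_j}|$.
\end{proof}

A \emph{cut} is a set of nodes that meets every root-to-leaf path exactly once. If $\sigma$ contains no leaves, expanding each $\delta_{v_j}$ writes $T(\sigma)$ as a sum of $2^r$ terms $\pm\prod_{u\in\pi}Q_u$, where $\pi$ is a cut. Each such cut contains all but at most $r$ roots. Its size exceeds the number of roots by at most $\sum_j(\mathrm{depth}(v_j)+1)$.

\subsection{The generator}

Let $\ell=\lceil\sqrt k\rceil$ and $t=2^\ell$. Use the forest of binary strings $v$ with $\ell\le|v|\le k+1$, whose roots are the $t$ strings of length $\ell$. Take $c(v)=|v|$ and budget $k$. No antichain within the budget contains a leaf. Let $\cL$ be the list of signed cuts $(\xi,\pi)$ obtained by expanding all these antichains. It depends only on $k$. Each cut has at most $t+k\le2t$ nodes and contains all but at most $k$ roots. Since $\sum_v4^{-|v|}\le2^{1-\ell}$,
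\begin{equation}\label{eq:count}
|\cL|=\sum_{c(\sigma)\le k}2^{|\sigma|}\le4^k\sum_{r\ge0}\Big(2\sum_v4^{-|v|}\Big)^r\le2\cdot4^k .
\end{equation}

\paragraph{Construction.} Let $s=O(k)$ be the seed length of $\cB$.

\textbf{Step 1:} Choose a $2^{-7k}$-biased hash function $h:[n]\to\{0,1\}^{k+1}$.

\textbf{Step 2:} Choose $(\xi,\pi)\in\cL$. The sets $S_u$, $u\in\pi$, partition $[n]$.

\textbf{Step 3:} Choose a point $(z_u)_{u\in\pi}$ from the $2^{-3k}$-WPRG for $(2^s,2t)$-Fourier shapes given by Lemma~\ref{lem:short}, ignoring spare coordinates. Output $x$ with $x_i=\cB(z_u)_i$ for $i\in S_u$.

The list consists of all outcomes. The coefficient of an outcome is the product of the probability of the seed of $h$, the sign $\xi$, and the coefficient from Step 3.

\emph{Size.} Since $\log^2(2t)=O(k)$, each step has $2^{O(k)}$ choices. They can be enumerated in time $2^{O(k)}$, and the coefficients are bounded by $2^{O(k)}$.

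\paragraph{Analysis.} Fix a unimodular $f$. Put $P_v=P(S_v)$ and $Q_v=Q(S_v)$, and let
\[Z(h)=\sum_{(\xi,\pi)\in\cL}\xi\prod_{u\in\pi}Q_u=\sum_{c(\sigma)\le k}T(\sigma).\]
For fixed $h$ and $\pi$, the value $f(x)$ is a Fourier shape in the $z_u$, with mean $\prod_{u\in\pi}Q_u$. By \eqref{eq:count}, our estimate is within $2\cdot4^k\cdot2^{-3k}=2^{1-k}$ of $\E_hZ(h)$. It remains to compare $Z(h)$ with $\E f$.

\subsection{High weight case}

\begin{claim}\label{cl:high}
If $W\ge k^4$, then $\E_h|Z(h)-\E f|\le2^{1-k/2}$.
\end{claim}
\begin{proof}
Suppose $h$ satisfies the conclusion of Lemma~\ref{lem:spread}. Every cut in $\cL$ omits at most $k$ roots, so Lemma~\ref{lem:bucket}(b) gives
\[\prod_{u\in\pi}|Q_u|\le\exp\Big(-\frac{\gamma(k^3-k)}{k+1}\Big)\le2^{-4k}.\]
For the other $h$, which have probability at most $2^{-4k}$, the product is at most one. Hence $\E_h|Z(h)|\le2\cdot4^k\cdot2^{1-4k}$. Also $|\E f|\le e^{-k^4}$.
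\end{proof}

\subsection{Low weight case}

\begin{claim}\label{cl:low}
If $W\le k^4$, then $\E_h|Z(h)-\E f|\le2^{1-k/2}$.
\end{claim}
\begin{proof}
We have $e_2(S_{v0})+e_2(S_{v1})\le e_2(S_v)$ at internal nodes, so Lemma~\ref{lem:bucket}(a) gives $|\delta_v|\le2\kappa e_2(S_v)$ at every node. A critical antichain $\sigma$ has $k<c(\sigma)\le2k+1$. In particular, the bias $2^{-7k}$ is at most $4^{-c(\sigma)}$. By \eqref{eq:mom} with $q=2$,
\[\E_h\prod_{v\in\sigma}|\delta_v|\le2(2\kappa k^8)^{|\sigma|}4^{-c(\sigma)}\le2^{1-k/2}\prod_{v\in\sigma}\big(2\kappa k^8\,2^{-3|v|/2}\big).\]
For large $k$,
\[\sum_v2\kappa k^8\,2^{-3|v|/2}\le2\kappa k^8\sum_{j\ge\ell}2^{-j/2}\le8\kappa k^8\,2^{-\ell/2}\le\frac12 .\]
Lemma~\ref{lem:forest} now bounds the expected error by $2^{1-k/2}\sum_{r\ge1}2^{-r}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:wprg}.} By Claims~\ref{cl:high} and~\ref{cl:low}, the total error is at most $2^{1-k}+2^{1-k/2}\le2^{2-k/2}$. \qed

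\section{Shorter Pseudorandom Generators}\label{sec:prg}

This section proves Theorem~\ref{thm:prg}. A \emph{reduction} from $(m,n)$ to $(m',n')$ with error $\eta$ is a randomized map $\Psi:[m']^{n'}\to[m]^n$ with two properties:
\begin{enumerate}
\item once the seed of $\Psi$ is fixed, each output coordinate depends on only one input coordinate;
\item for uniform $z$ and every Fourier shape $f$, we have $|\E f(\Psi(z))-\E f|\le\eta$.
\end{enumerate}
The first property makes $f\circ\Psi$ a Fourier shape for each seed. Reductions therefore compose with each other and with PRGs, and their errors and seed lengths add.

\subsection{Reducing the dimension}

\begin{lemma}\label{lem:dim}
Let $k$ be large, $N\le k$, and $\ell=\lfloor N/8\rfloor\ge40\log k$. There is an explicit reduction from $(2^N,2^N)$ to $(2^{O(N)},2^\ell)$ with error $2^{-k}$ and seed length $O(k)$.
\end{lemma}

\paragraph{Construction.} Put $t=2^\ell\ge k^{40}$, $r=\lceil4k/\ell\rceil$ and $q=4r$. Then $4k\le r\ell\le5k$ and $q\le k$. Choose a $\beta$-biased $h:[2^N]\to\{0,1\}^\ell$ with $\beta=2^{-20k}\le t^{-q}$. Independently choose a $9q$-wise uniform $y$. The input consists of one seed $z_b$ of $\cB$ for each $b\in\{0,1\}^\ell$, and the output is
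\[x_i=y_i+\cB(z_{h(i)})_i .\]
The seed length is $O(k+qN)=O(k)$.

\paragraph{Analysis.} Let $f$ be unimodular. For fixed $h$ and $y$,
\[\E_zf(x)=\prod_bQ_b(y),\qquad\text{where}\quad Q_b(y)=\E_{z_b}f_{S_b}(y+\cB(z_b)).\]
Lemma~\ref{lem:bucket} applies to $Q_b(y)$ for every $y$, since shifts preserve means and weights.

Suppose $W\ge k^4$. By Lemmas~\ref{lem:spread} and~\ref{lem:bucket}(b), the product has modulus at most $2^{-4k}$ except with probability $2^{-4k}$. Since $|\E f|\le e^{-k^4}$, the error is at most $2^{-k}$.

Now suppose $W\le k^4$. Apply \eqref{eq:bon} with $p_b=P(S_b)$ and $\Delta_b=Q_b(y)-P(S_b)$. The term $I=\emptyset$ is $\E f$. Since $|\Delta_b|\le\kappa e_2(S_b)$, inequality \eqref{eq:mom} shows that the remainder has mean at most
\[t^r(\kappa k^8)^r\cdot2t^{-2r}\le2t^{-r/2}\le2^{1-2k}.\]

It remains to treat the terms with $1\le|I|<r$. Fix $h$ and let $I'\subseteq I$. Conditioned on $z$, the string $x$ is a shift of $y$, so it is $9q$-wise uniform. By Lemma~\ref{lem:ind},
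\[\Big|\E_y\prod_{b\in I'}Q_b(y)-P(S_{I'})\Big|\le(200q)^{5q}e_q(S_I).\]
Expand $\prod_{b\in I}\Delta_b$ as a signed sum over $I'\subseteq I$ and substitute these estimates. The main terms are all $\pm P(S_I)$, and they cancel. Hence
\[\Big|\E_y\prod_{b\in I}\Delta_b\Big|\le2^r(200q)^{5q}e_q(S_I).\]
There are at most $t^r$ sets $I$, and $(200q)^5rk^4\le\sqrt t$ for large $k$. By \eqref{eq:union}, these terms contribute at most
\[2(2t)^r\Big(\frac{(200q)^5rk^4}{t}\Big)^q\le2(2t)^rt^{-2r}\le2t^{-r/2}\le2^{1-2k}.\]
The total error is at most $2^{2-2k}\le2^{-k}$, which proves Lemma~\ref{lem:dim}. \qed

\subsection{Reducing the alphabet}

The next step is essentially that of \cite{GKM}.

\begin{lemma}\label{lem:alpha}
If $b\le a$ and $n\le2^{b/4}$, there is an explicit reduction from $(2^a,n)$ to $(2^b,n)$ with error $2^{-k}$ and seed length $O(a(1+k/b))$.
\end{lemma}
\begin{proof}
Let $r=\lceil4k/b\rceil$ and choose the pairs $(u_i,v_i)\in\mathbb{F}_{2^a}^2$ to be $r$-wise uniform. Let each $z_i$ range over a fixed set of $2^b$ field elements, and output $x_i=u_i+v_iz_i$. The quantity $\Delta_i=\E_{z_i}f_i(x_i)-\mu_i$ depends only on $(u_i,v_i)$ and has mean zero. The values $u_i+v_iz$ are pairwise independent as $z$ varies, so $\E|\Delta_i|^2\le2^{-b}$. In \eqref{eq:bon}, every term with $1\le|I|<r$ has mean zero. The remainder has mean at most $n^r2^{-br/2}\le2^{-k}$.
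\end{proof}

\paragraph{Proof of Theorem~\ref{thm:prg} for Fourier shapes.} Under the hypotheses of Lemma~\ref{lem:dim}, follow that reduction with Lemma~\ref{lem:alpha} for $b=\lceil N/2\rceil$. After padding, this reduces $(2^N,2^N)$ to $(2^{b},2^{b})$ with error $2^{1-k}$ and seed length $O(k)$.

Let $E=\lceil\log(1/\eps)\rceil+c$ for a large constant $c$. Put $N_0=\lceil\log(mn)\rceil$, $N_{j+1}=\lceil N_j/2\rceil$ and $k_j=N_j+E$. Apply the reduction with parameters $N_j,k_j$ for as long as $\lfloor N_j/8\rfloor\ge40\log k_j$. The $N_j$ used are distinct, so the errors sum to at most $2^{1-E}\le\eps/2$.

The steps with $N_j\ge E$ cost $O(\sum_jN_j)=O(N_0)$ bits in all. There are $O(\log E)$ other steps, each costing $O(E)$. When the process stops, $N_j=O(\log E)$. Fact~\ref{fact:inw} then gives a final $\eps/2$-PRG with seed length $O(N_j(N_j+E))=O(E\log E)$. An output coordinate is computed by following one coordinate through each reduction, so the generator is explicit. \qed

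\subsection{Combinatorial shapes}

Lemma~\ref{lem:norm} would require error $\eps/(n+1)$ on Fourier shapes. To avoid this loss, we first obtain very small error on shapes of high weight. We use amplification by an expander walk, an idea that goes back to \cite{NN}.

\begin{lemma}\label{lem:hv}
Let $k$ be large, let $m$ be a power of two, and let $m,n\le2^k$. There is an explicit generator with seed length $O(k)$ under which every Fourier shape of weight at least $k^4$ has mean at most $2^{1-k}$ in modulus.
\end{lemma}
\begin{proof}
Let $r\in[\log k,2\log k)$ be a power of two, and let $\delta=2^{-\lceil k/r\rceil-2}$. The Fourier shape case of Theorem~\ref{thm:prg} gives a $\delta$-PRG $G$ with seed length $O(k)$. Hash the coordinates into $r$ buckets with a $2^{-5k}$-biased $h$. Choose a uniform seed $z_1$ for $G$, and obtain $z_{b+1}$ from $z_b$ by two steps on a $\delta$-expander. Fill bucket $b$ from $G(z_b)$. This uses $O(k+r\log(1/\delta))=O(k)$ bits.

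Choose $U$ with $V=W(U)\in[k^4,k^4+1]$, and put $Y_b=W(S_b\cap U)-V/r$. Let $d=2\lceil k/\log k\rceil$. For uniform $h$, symmetrization and Khintchine's inequality give $\E Y_b^d\le(d\sum_{i\in U}w_i^2)^{d/2}\le(dV)^{d/2}$. As a function of the bits of $h$, $Y_b^d$ has Fourier $\ell_1$ norm at most $V^d$. Thus for our $h$,
\[\Pr\big[|Y_b|>V/(2r)\big]\le(4r^2d/V)^{d/2}+2^{-5k}(2r)^d\le2^{1-2k}.\]
So, except with probability $2^{-k}$, every bucket has weight at least $V/(2r)$, and hence $|P(S_b)|\le\delta$.

Fix such an $h$. Let $F_b$ be multiplication by $z\mapsto f_{S_b}(G(z))$, a function whose mean is at most $2\delta$ in modulus. With $A$ the walk matrix,
\[AF_bA=JF_bJ+JF_b(A-J)+(A-J)F_bA,\]
so $\|AF_bA\|\le4\delta$. In the normalized inner product, the mean of $f$ is $\langle\one,(AF_1A)\cdots(AF_rA)\one\rangle$. This has modulus at most $(4\delta)^r\le2^{-k}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:prg} for combinatorial shapes.} Take a large $k=O(\log(mn/\eps))$ with $2^k\ge(mn/\eps)^2$, and put $\eta=\eps^2/k$. Add three independent strings: one from the $\eta$-PRG for Fourier shapes, one from Lemma~\ref{lem:hv}, and one that is pairwise uniform. Conditioning on any two shows that the sum retains the guarantee of the third. The seed length is $O(k+\log(1/\eta)\log\log(1/\eta))$, which is within the stated bound.

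Let $X=\sum_i\one_{A_i}(x_i)$. Write $p$ and $\tilde p$ for its distributions under uniform and pseudorandom $x$. They have the same mean, and the same variance $\sigma^2=\sum_i\alpha_i(1-\alpha_i)$, where $\alpha_i=|A_i|/m$. We may assume $\sigma>0$.

For $|\theta|\le\pi$, the Fourier shape $e^{\ii\theta X}$ has $|\mu_i|^2=1-2\alpha_i(1-\alpha_i)(1-\cos\theta)$. Its weight is therefore at least $\sigma^2(1-\cos\theta)\ge\sigma^2\theta^2/5$. The two characteristic functions thus differ by at most $2^{2-k}$ when $|\theta|\ge3k^2/\sigma$, and by at most $\eta$ everywhere. Parseval's identity gives
\[\|p-\tilde p\|_2^2\le\eta^2\min\{1,k^2/\sigma\}+2^{4-2k}.\]
By Chebyshev's inequality, each distribution puts mass at most $\eps$ outside a common window of at most $1+2\sigma/\sqrt\eps$ integers. By Cauchy--Schwarz, the square of their $\ell_1$ distance on the window is at most
\[3\eta^2k^2/\sqrt\eps+3\sqrt{n/\eps}\cdot2^{4-2k}\le\eps^2.\]
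Hence $\|p-\tilde p\|_1\le3\eps$. Rescaling $\eps$ completes the proof. \qed

\section{Constructing the Bucket Generator}\label{sec:bucket}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
We first show that $8q$-wise uniformity gives error at most
\begin{equation}\label{eq:first}
6(200q)^{4q}W(S)^q .
\end{equation}
This is trivial unless $0<W(S)<1$, so assume this and put $\tau=W(S)^{1/4}$. Multiply each $f_i$ by a unit scalar so that $\mu_i\ge0$, and write $f_i=e^{\ii\theta_i}$ with $\theta_i\in(-\pi,\pi]$. Then $\E(1-\cos\theta_i)=w_i$ and $\E\sin\theta_i=0$. On this range, $\theta^2\le5(1-\cos\theta)$ and $|\theta-\sin\theta|\le\theta^2$. So both $\E\theta_i^2$ and $|\E\theta_i|$ are at most $5w_i$.

Let $a_i=\theta_i\one[|\theta_i|\le\tau]$ and $b_i=e^{\ii(\theta_i-a_i)}-1$. Then $|b_i|\le|\theta_i-a_i|\le\theta_i^2/\tau$. Summing over $i\in S$, we get
\[\sum_i\E|b_i|\le5\tau^3,\qquad\quad\sum_i|\E a_i^j|\le10\tau^j\quad\text{for every }j\ge1.\]
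For $j=1$ this uses $|\E a_i|\le|\E\theta_i|+\E|\theta_i-a_i|$, and for $j\ge2$ it uses $|a_i|^j\le\tau^{j-2}\theta_i^2$.

Put $r=4q$. Expand an $r$th power and group its terms by the pattern of equal indices; there are at most $r^r$ patterns. Under full independence this gives, for every $S'\subseteq S$,
\begin{equation}\label{eq:rth}
\E\Big(\sum_{i\in S'}a_i\Big)^r\le(10r\tau)^r .
\end{equation}

Now let $A=\sum_{i\in S}a_i$, so that $f_S=e^{\ii A}\prod_i(1+b_i)$. Define
\[g=\sum_{j<r}\frac{(\ii A)^j}{j!},\qquad g'=\sum_{|I|<r}\prod_{i\in I}b_i,\qquad R=\sum_{|I|=r}\prod_{i\in I}|b_i|.\]
Taylor's theorem gives $|e^{\ii A}-g|\le A^r$. By \eqref{eq:bon}, $|\prod_i(1+b_i)-g'|\le R$, and so $|g'|\le1+R$. Therefore
\[|f_S-gg'|\le H:=R+A^r(1+R).\]
Both $gg'$ and $H$ are sums of functions of at most $2r=8q$ coordinates. The error is thus at most $2\E H$, computed under full independence.

We have $\E R\le(5\tau^3)^r$. Since $a_i=0$ whenever $b_i\ne0$, inequality \eqref{eq:rth} gives
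\[\E[A^rR]=\sum_{|I|=r}\E\Big(\sum_{i\in S\setminus I}a_i\Big)^r\prod_{i\in I}\E|b_i|\le(10r\tau)^r(5\tau^3)^r.\]
Hence $\E H\le3(50r\tau)^r$, which proves \eqref{eq:first}.

Finally, let $y$ be $9q$-wise uniform. If $|S|<q$, the error is zero. Otherwise, condition on the $q-1$ heaviest coordinates of $S$. These are uniform, and the rest remain $8q$-wise uniform. By \eqref{eq:first} and \eqref{eq:sym}, the error is at most
\[6(200q)^{4q}W_{q-1}(S)^q\le6(200q)^{4q}q!\,e_q(S)\le(200q)^{5q}e_q(S).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bucket}]
Let $\kappa=400^{10}$ and $\kappa'=\kappa+1$. Take a power of two $L=O(\log(2n))$ with $L-1\ge\log(\kappa'n)$. Make the following independent choices:
\begin{enumerate}
\item two $18$-wise uniform strings $y,y'\in[m]^n$;
\item a uniform $j\in\{0,\dots,L-1\}$;
\item pairwise uniform $u_1,\dots,u_n\in\{0,1\}^L$.
\end{enumerate}
Let $M$ be the set of $i$ for which $u_i$ begins with $j$ zeros. Output $y_i+y_i'$ for $i\in M$, and $y_i$ otherwise. The seed length is $O(\log(mn))$. The output is $18$-wise uniform, so (a) is Lemma~\ref{lem:ind} with $q=2$.

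For (b), fix $y$ and $M$ and apply Lemma~\ref{lem:ind} to $y'$ on $S\cap M$. The conditional mean of $f_S$ has modulus at most
\[\prod_{i\in S\cap M}(1-w_i)+\kappa e_2(S\cap M)\le1-W(S\cap M)+\kappa'e_2(S\cap M).\]
Given $j$, the right side has mean at most $1-\omega+\kappa'\omega^2/2$, where $\omega=2^{-j}W(S)$. Take the least $j\ge0$ for which $\omega\le1/\kappa'$. Then $\omega\ge\min\{1,W(S)\}/(2\kappa')$, and the mean is at most $1-\omega/2$. This $j$ is chosen with probability $1/L$, and for the others we use the trivial bound of one. Hence $|Q(S)|\le1-\min\{1,W(S)\}/(4\kappa'L)$.
\end{proof}

\section{Open Problems}

The main remaining problem is to remove the factor $\log\log(1/\eps)$ from Theorem~\ref{thm:prg}. Doing so even for rectangles would improve Nisan's generator at constant width, by a reduction of the kind discussed in \cite{CH,CCDKT}. We only outline it, as none of our results depends on it. Suppose that for each constant $C$, rectangles on $[2^{Ck}]^k$ can be fooled to error $2^{-Ck}$ with $o(k\log k)$ bits. Given a generator for programs of width $w$, run it on $k$ expander neighbours of one seed. For a fixed seed, the program is a disjoint union of at most $w^k$ rectangles in the edge labels, so the labels can come from the assumed generator. After $k/\log k$ rounds we have seed length $o(k^2)$ for programs of length $2^k$.

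It would also be interesting to make the exponent in Theorem~\ref{thm:main} small, and to extend the theorem to products of unitary matrices. Our hashing reorders the factors, so it depends on their commuting.

\appendix
\section{Proof of the Short Product Lemma}

We first prove a version of Lemma~\ref{lem:short} with linear dependence on $t$. It applies Smolyak's combination formula \cite{Smolyak} to expander walks. Walks with steps of varying length also appear in \cite{LLSZ,BDS}.

\begin{claim}\label{cl:walk}
Lemma~\ref{lem:short} holds with $M=s+t+\log(1/\eps)$.
\end{claim}
\begin{proof}
Let $A$ be the walk matrix of a $1/4$-expander of constant degree on $\{0,1\}^s$, and let $F_i$ be multiplication by $f_i$. Using the normalized inner product, define
\[R(z)=J+(1-z)\sum_{r\ge0}z^r(A^r-J),\qquad\Phi(z)=\langle\one,F_1R(z)\cdots F_tR(z)\one\rangle .\]
Since $\|A^r-J\|\le4^{-r}$, these are analytic for $|z|<4$, and $\|R(z)\|\le7$ on $|z|=2$. Also $R(1)=J$, so $\Phi(1)=\E f$. By Cauchy's estimate, the $j$th Taylor coefficient of $\Phi$ is at most $7^t2^{-j}$ in modulus. With $N=3t+\lceil\log(1/\eps)\rceil$, the coefficients of degree at most $N$ therefore sum to within $\eps$ of $\E f$.

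For $|z|<1$ we have $R(z)=(1-z)\sum_rz^rA^r$. The sum just described is the coefficient of $z^N$ in $\Phi(z)/(1-z)$, so it equals
\[\sum_{\substack{r_1,\dots,r_t\ge0\\ |r|\le N}}(-1)^{N-|r|}\binom{t-1}{N-|r|}\langle\one,F_1A^{r_1}\cdots F_tA^{r_t}\one\rangle,\qquad|r|=\sum_ir_i .\]
The inner product is the mean of $f(x)$ when $x_1$ is uniform and $x_{i+1}$ is reached from $x_i$ by $r_i$ random steps. It is thus an average over $2^{s+O(N)}$ points. There are at most $2^{N+t}$ vectors $r$, and each binomial coefficient is at most $2^t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Pad so that $t=2^L$ with $L\ge1$. Use the tree and the numbers $Q_v$ of Fact~\ref{fact:inw} with $\lambda=t^{-2}$, and let $P_v$ be the true mean of the factors below $v$. Then $\delta_v=0$ at leaves and $|\delta_v|\le\lambda$ elsewhere.

Apply Lemma~\ref{lem:forest} with budget $K=\lceil\log(2/\eps)/L\rceil$, giving internal nodes cost $1$ and leaves cost $K+1$. A critical antichain with a nonzero contribution consists of $K+1$ internal nodes. The truncation error is therefore at most $(t\lambda)^{K+1}\le\eps/2$.

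The retained terms expand into at most $(2t)^{K+1}=2^{O(L+\log(1/\eps))}$ signed products over cuts. Each cut has at most $1+KL=O(L+\log(1/\eps))$ nodes. The product over a cut is the mean of a Fourier shape with one coordinate for each node, namely a seed of $s+O(L^2)$ bits. Estimate each such mean by Claim~\ref{cl:walk}, with error $\eps/(2(2t)^{K+1})$. The total error is at most $\eps$. The length of the list and its coefficients are bounded by $2^{O(s+L^2+\log(1/\eps))}$.
\end{proof}

\end{document}
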